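\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newenvironment{pf}[1]{\par\vskip1mm{\noindent\it #1.}\ }{\hfill$\blacksquare$\par\vskip2mm}
\newcommand{\real}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ipo}{\int_{\partial\Omega}}
\newcommand{\dd}{\mathrm{\,d}}
\newcommand{\expe}{\mathrm{e}}
\newcommand{\vt}{\vartheta}
\newcommand{\tg}{\theta_\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{\bf Freezing in an elastic bottle: finite energy data and convergence to equilibrium}
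\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}

\noindent {\bf Abstract.}
We study the model of Krej\v{c}\'{\i}, Rocca, and Sprekels for a liquid that freezes in an elastic container. We show that the three-dimensional problem is globally well posed for all data of finite energy. We then prove that every solution converges to a single equilibrium. This includes the mushy temperature range, where the equilibria form an infinite-dimensional set and the question had been left open. The convergence is exponential, except at the two ends of that range. There the ice fraction approaches its limit at the rate $1/t$, and we compute the best constant, which is attained by generic data. For bounded data, the convergence is uniform in space and the optimal critical rate is $o(1/t)$.

\section{Introduction}\label{intr}

We consider the system introduced by Krej\v{c}\'{\i}, Rocca, and Sprekels \cite{krs} for a substance that expands on freezing inside an elastic container. It consists of a heat equation with quadratic sources for the temperature $\theta$, a nonlocal equation for the relative volume increment $U$, and a differential inclusion for the liquid fraction $\chi$. Our aim is to solve this system in its energy space and to determine the asymptotic behavior of all its solutions.

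The main result of \cite{krs}, Theorem~4.1, gives a unique global bounded solution if the initial temperature lies in $W^{1,2}\cap L^\infty$ and is bounded away from zero, and if the initial volume increment is bounded. By \cite[Proposition~5.1]{krs}, the temperature, the pressure, and the total amount of ice then have limits as $t\to\infty$; no rate is obtained. In a whole interval of external temperatures, however, every phase distribution with the right amount of ice is an equilibrium. The convergence of $\chi$ and $U$ in this interval is stated in \cite{krs} as an open problem.

Later work extended the model. In \cite{grav}, gravity is included and the container is rigid. The equilibrium is then unique, and well-posedness and convergence are proved for the same class of data. Elastoplastic walls are treated in \cite{plast}, again in the class of bounded solutions. Phase dependent coefficients are introduced in \cite{defo} and analyzed in \cite{kr}, where the specific heat grows superlinearly and all three initial data belong to $W^{1,2}\cap L^\infty$. For other thermomechanical systems with quadratic heat sources, one knows the existence of generalized solutions, see \cite{wink} for finite energy and entropy data in thermoviscoelasticity, and weak-strong uniqueness, see \cite{lrs}. We are not aware of earlier results for the system of \cite{krs} with unbounded data, or of an answer to the open problem.

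The usual tool for convergence in the presence of a continuum of equilibria is an inequality of \L ojasiewicz type between energy and dissipation. We refer to \cite{simon}, to \cite{fip} for nonlocal phase field systems, and to \cite{csv} for parabolic obstacle problems. We follow this strategy with an inequality that we prove directly. Some structure of this kind is needed, since Park and Pego \cite{pp} have constructed bounded solutions of a nonlocal gradient flow without diffusion that do not converge.

In Section~\ref{mode} we recall the model. As in \cite{krs}, the coefficients are constant and gravity is absent. Section~\ref{equi} describes the equilibria. In Section~\ref{exiu} we prove existence, uniqueness, and Lipschitz dependence on the data for $0\le\theta^0\in L^1$ and $U^0\in L^2$, together with a lower bound for the temperature that does not depend on the data. From \cite{krs} we take the pointwise estimate for the phase inclusion and the extended energy. We combine them with a fixed point argument based on the smoothing of the heat semigroup, as is customary for semilinear heat equations with singular data \cite{bc}. Section~\ref{long} contains the solution of the open problem, the convergence rates, and the proof that the critical rates are optimal.

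\section{The model}\label{mode}

We refer to \cite[Section~2]{krs} for the derivation and for the physical meaning of the constants. The following hypotheses are in force throughout.
\begin{itemize}
\item[{\bf (H1)}] $\Omega\subset\real^3$ is a bounded connected Lipschitz domain.
\item[{\bf (H2)}] The constants $c,\kappa,\nu,\gamma,\lambda,\alpha,L,\theta_c,\tg,K_\Gamma$ are positive, and $\beta,p_0\in\real$.
\item[{\bf (H3)}] $h\in L^1(\partial\Omega)$ is nonnegative and has positive integral.
\end{itemize}
We write $|\cdot|_p$ for the norm in $L^p(\Omega)$, $\bar v$ for the mean value of $v$ over $\Omega$, and $\Omega_T=\Omega\times(0,T)$. Put $\ell=L/\theta_c$. The elastic volume increment, the pressure, and the ice fraction are
$$
W=U-\alpha(1-\chi)\,,\qquad P(t)=p_0+K_\Gamma\io U\dd x\,,\qquad X(t)=1-\bar\chi(t)\,.
$$
With $I$ denoting the indicator function of $[0,1]$, the system is
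\begin{align}
c\theta_t-\kappa\Delta\theta&=F:=-(\lambda W+\beta\theta_c+P)U_t-(\alpha\lambda W+L)\chi_t\,,\label{s1}\\
\nu U_t+\lambda W&=\beta(\theta-\theta_c)-P\,,\label{s2}\\
\gamma\chi_t+\alpha\lambda W+\partial I(\chi)&\ni\ell(\theta-\theta_c)\label{s3}
\end{align}
in $\Omega_\infty$, with the boundary and initial conditions
\begin{equation}\label{s4}
\kappa\nabla\theta\cdot\mathbf{n}+h(\theta-\tg)=0\,,\qquad (\theta,U,\chi)(0)=z^0=(\theta^0,U^0,\chi^0)\,.
\end{equation}
Set $Q=\nu U_t^2+\gamma\chi_t^2$ and $\eta=\beta U+\ell\chi$. Since $\chi_t=0$ a.e.\ on the set where $\chi\in\{0,1\}$, we may multiply \eqref{s2} by $U_t$ and \eqref{s3} by $\chi_t$ to obtain the first of the relations
\begin{equation}\label{F}
F=Q-\theta\eta_t\,,\qquad |s\eta_t|\le Q+Ms^2\quad\forall s\in\real\,.
\end{equation}
The second is Young's inequality, with $M=\beta^2/(4\nu)+\ell^2/(4\gamma)$.

The internal energy density is $c\theta+\frac\lambda2W^2+\beta\theta_cU+L\chi+I(\chi)$. The states $z=(\theta,U,\chi)$ of finite energy thus form the complete metric space
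$$
\ZZ=\{z\in L^1(\Omega)\times L^2(\Omega)\times L^2(\Omega):\ \theta\ge0,\ 0\le\chi\le1\ \mbox{a.e.}\}\,,
$$
with the distance given by $\|z\|=|\theta|_1+|U|_2+|\chi|_2$. We call the data {\em bounded\/} if $\theta^0,U^0\in L^\infty(\Omega)$.

The letters $C,\delta$ stand for positive constants that depend only on the objects in {\bf (H1)}--{\bf (H3)} and may change from line to line. A subscript $R$ allows dependence on a bound $\|z^0\|\le R$, and a subscript $N$ on a bound $|\theta^0|_\infty+|U^0|_\infty\le N$.

\section{Equilibria}\label{equi}

We restate the classification of \cite[Section~3]{krs}. Let $\Lambda=\lambda+K_\Gamma|\Omega|$, $q_0=K_\Gamma|\Omega|/\Lambda$, and
\begin{equation}\label{Xstar}
d=\frac{\alpha^2\lambda q_0}{L}\,,\qquad
X^*=\frac1{Ld}\left(\Big(\ell-\frac{\alpha\beta\lambda}{\Lambda}\Big)(\theta_c-\tg)-\frac{\alpha\lambda p_0}{\Lambda}\right).
\end{equation}
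The number $d$ is the undercooling coefficient. In a stationary state we have $\theta=\tg$, and \eqref{s2} gives
\begin{equation}\label{Weq}
\Lambda W=\beta(\tg-\theta_c)-p_0-\alpha K_\Gamma|\Omega|X\,.
\end{equation}
Then \eqref{s3} becomes $Ld(X-X^*)\in\partial I(\chi)$, which holds if and only if $X$ equals the point $X_\infty$ of $[0,1]$ nearest to $X^*$. Let $W_\infty$, $P_\infty$ be the corresponding values of $W$, $P$. The equilibria are exactly the states $(\tg,W_\infty+\alpha(1-\chi),\chi)\in\ZZ$ with $1-\bar\chi=X_\infty$. Putting $\sigma=Ld(X_\infty-X^*)$, we have three regimes.
\begin{description}
\item[Pure: $X^*\notin[0,1{]}$.] The only equilibrium is liquid ($\sigma>0$) or solid ($\sigma<0$).
\item[Mushy: $0<X^*<1$.] Here $\sigma=0$, and the set of equilibria is infinite-dimensional.
\item[Critical: $X^*\in\{0,1\}$.] The only equilibrium is liquid or solid, but $\sigma=0$.
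\end{description}
For $\beta=p_0=0$, the critical external temperatures are $\theta_c$ and, if $d<1$, $(1-d)\theta_c$.

We measure the deviation from equilibrium by
$$
\vt=\theta-\tg\,,\quad w=W-W_\infty\,,\quad \xi=X-X_\infty\,,\quad
\pi=P-P_\infty=K_\Gamma|\Omega|(\bar w+\alpha\xi)\,.
$$
Then $w_t=U_t+\alpha\chi_t$, and \eqref{s2}--\eqref{s3} take the form
\begin{align}
\nu U_t+\lambda w&=\beta\vt-\pi\,,\label{d2}\\
\gamma\chi_t+\alpha\lambda w+\partial I(\chi)&\ni\sigma+\ell\vt\,.\label{d3}
\end{align}
Note that $\sigma\xi\ge0$. The associated potential and its time derivative are
\begin{equation}\label{psi}
\psi=\frac\lambda2|w|_2^2+\frac{\pi^2}{2K_\Gamma}+\sigma|\Omega|\xi\,,\qquad
\dot\psi=\io(\vt\eta_t-Q)\dd x\,,
\end{equation}
as one sees by testing \eqref{d2} by $U_t$ and \eqref{d3} by $\chi_t$. Completing the square gives
\begin{equation}\label{square}
\psi=\psi_0+\frac\lambda2|w-\bar w|_2^2+\frac{\Lambda|\Omega|}2(\bar w+\alpha q_0\xi)^2,\qquad
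\psi_0:=|\Omega|\Big(\frac{Ld}2\xi^2+\sigma\xi\Big).
\end{equation}

\section{Existence and uniqueness of solutions}\label{exiu}

We interpret the heat equation by means of its semigroup. Consider the form
$$
\fa(v,\varphi)=\kappa\io\nabla v\cdot\nabla\varphi\dd x+\ipo hv\varphi\dd s(x)
$$
on $V=\{v\in W^{1,2}(\Omega):\fa(v,v)<\infty\}$. It is a closed Dirichlet form, and the Friedrichs and Sobolev inequalities give $\fa(v,v)\ge\delta|v|_6^2$. The semigroup $S(t)$ of $\fa/c$ is therefore positive, contractive in each $L^p(\Omega)$, strongly continuous for $p<\infty$, and of norm at most $Ct^{-3/2}$ from $L^1(\Omega)$ to $L^\infty(\Omega)$; see \cite[Sections 1.3, 1.4, and 2.4]{davies}. It also decays exponentially in $L^2(\Omega)$. By interpolation there is $\mu_0>0$ such that
\begin{equation}\label{semi}
|S(t)v|_q\le C\,t^{-\frac32(\frac1p-\frac1q)}\expe^{-\mu_0t}|v|_p\,,\qquad 1\le p\le q\le\infty\,.
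\end{equation}

A {\em solution\/} of \eqref{s1}--\eqref{s4} on $[0,T]$ is a function $z=(\theta,U,\chi)\in C([0,T];\ZZ)$ with $z(0)=z^0$ and $\theta,U_t,\chi_t\in L^1(0,T;L^2(\Omega))$, such that \eqref{s2}--\eqref{s3} hold a.e.\ and
\begin{equation}\label{duh}
\vt(t)=S(t)\vt(0)+\frac1c\int_0^tS(t-\tau)F(\tau)\dd\tau\,.
\end{equation}
The integral makes sense, because this regularity implies $F\in L^1(\Omega_T)$. The variational solutions of \cite{krs} are solutions in this sense. Our first main result is the following.

\begin{theorem}\label{main}
For every $z^0\in\ZZ$, problem \eqref{s1}--\eqref{s4} has a unique solution on $[0,\infty)$. It has the following properties.
\begin{itemize}
\item[{\rm (i)}] If $\|z^0\|\le R$, then $\|z(t)\|\le C_R$ and $|\theta(t)|_2\le C_R(1+t^{-3/4})$ for $t>0$. For each $T>0$, the mapping $z^0\mapsto(z,F)\in C([0,T];\ZZ)\times L^1(\Omega_T)$ is Lipschitz continuous on bounded subsets of $\ZZ$.
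\item[{\rm (ii)}] We have $\theta(x,t)\ge\exp(-C(1+t^{-5/2}))$ a.e., with $C$ independent of $z^0$. If $\essinf\theta^0>0$, then $1/\theta\in L^\infty(\Omega_\infty)$.
\item[{\rm (iii)}] For bounded data, $\theta+|U|+|U_t|+|\chi_t|\le C_N$ a.e.\ in $\Omega_\infty$. If in addition $\theta^0\in W^{1,2}(\Omega)$, then $\theta_t,\Delta\theta,\nabla\theta\in L^2(\Omega_\infty)$ and $\nabla\theta\in L^\infty(0,\infty;L^2(\Omega))$.
\end{itemize}
\end{theorem}

\begin{remark}
{\rm Parts (ii) and (iii) contain \cite[Theorem~4.1]{krs}. The initial entropy need not be finite, and even $\theta^0=0$ is admissible.}
\end{remark}

We treat the mechanical and the thermal part separately, and couple them in Subsection~\ref{concl}.

\subsection{The volume and phase equations}

For $g\in L^1(0,T)$ and $\chi(0)\in[0,1]$, the scalar inclusion $\dot\chi+\partial I(\chi)\ni g$ has a unique absolutely continuous solution, given by the stop operator \cite{bs}. Almost everywhere, $\dot\chi=g$ if $0<\chi<1$, and $\dot\chi=0$ otherwise. Let the subscript $d$ denote the difference of two solutions or of their data. We recall the classical estimate
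\begin{equation}\label{stop}
\int_0^t|\dot\chi_d|\dd\tau\le|\chi_d(0)|+2\int_0^t|g_d|\dd\tau\,.
\end{equation}
Indeed, put $\zeta=g-\dot\chi\in\partial I(\chi)$. Then $|\zeta_d|+\frac{\dd}{\dd t}|\chi_d|\le|g_d|$ a.e. Where $\chi_d\neq0$ this is the monotonicity of $\partial I$, and where $\chi_d=0$ we have $\dot\chi_d=0$ a.e. It remains to use $|\dot\chi_d|\le|g_d|+|\zeta_d|$. The next statement is a version of \cite[Proposition~4.4]{krs} for unbounded temperatures.

\begin{proposition}\label{ode}
Let $T\le1$, $0\le\chi^0\le1$, and $|U^0|_2+\int_0^T|\hat\theta|_2\dd t\le R$. Then \eqref{s2}--\eqref{s3} with $\hat\theta^+$ in place of $\theta$ has a unique solution $U,\chi\in W^{1,1}(0,T;L^2(\Omega))$ with initial values $U^0,\chi^0$. The function $F$ defined in \eqref{s1} satisfies $\|F\|_{L^1(\Omega_T)}\le C_R$, and for two such sets of data we have
$$
\max_{[0,T]}\big(|U_d|_2+|\chi_d|_2\big)+\|F_d\|_{L^1(\Omega_T)}
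\le C_R\Big(|U_d^0|_2+|\chi_d^0|_2+\int_0^T|\hat\theta_d|_2\dd t\Big).
$$
\end{proposition}

\begin{pf}{Proof}
In view of \eqref{stop}, Picard iteration gives a unique solution in $C([0,T];L^2(\Omega))^2$. Its time regularity follows from
\begin{equation}\label{rates}
|U_t|+|\chi_t|\le C(1+|U|+|U|_2+|\hat\theta|)\quad\mbox{a.e.}
\end{equation}
Let
$$
\VV(x,t)=|U^0(x)|+|\chi^0(x)|+\int_0^t(|U_t|+|\chi_t|)(x,\tau)\dd\tau\,,
$$
and let $\VV_d$ be the same expression formed with $U_d,\chi_d$. These functions dominate $|U|+|\chi|$ and $|U_d|+|\chi_d|$ on $[0,t]$. By \eqref{s2} and \eqref{stop},
$$
\VV_d(x,t)\le2\VV_d(x,0)+C\int_0^t\big(|\hat\theta_d|+\VV_d+|\VV_d|_2\big)\dd\tau\,.
$$
We take $L^2$ norms here and in \eqref{rates}. Gronwall's lemma yields $|\VV(T)|_2\le C_R$ and $|\VV_d(T)|_2\le C(|\VV_d(0)|_2+\int_0^T|\hat\theta_d|_2\dd t)$. The coefficients of $U_t$ and $\chi_t$ in $F$ are affine in $U$, $\chi$, and $\bar U$. Hence, with all functions $\VV$ evaluated at time $T$, we have a.e.\ in $\Omega$
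\begin{align*}
\int_0^T|F|\dd t&\le C(1+\VV+|\VV|_2)\VV\,,\\
\int_0^T|F_d|\dd t&\le C(1+\VV_1+|\VV_1|_2)\VV_d+C(\VV_d+|\VV_d|_2)\VV_2\,.
\end{align*}
We conclude by integrating over $\Omega$ and using the Cauchy--Schwarz inequality.
\end{pf}

\subsection{The heat equation with integrable data}

Solutions of \eqref{duh} with data in $L^1$ need not take values in $V$. The following standard inequalities replace the usual testing.

\begin{lemma}\label{chain}
Let $\vt$ be given by \eqref{duh} with any $\vt(0)\in L^1(\Omega)$ and $F\in L^1(\Omega_T)$. Let $\Phi\in C^1(\real)$ be convex and piecewise $C^2$, with $\Phi(0)=\Phi'(0)=0$ and with $\Phi',\Phi''$ bounded. Put $\hat\Phi(v)=\int_0^v\sqrt{\Phi''}$. Then, for $0\le s<t\le T$,
\begin{gather}
c\,|\Phi(\vt(t))|_1+\delta\int_s^t|\hat\Phi(\vt)|_6^2\dd\tau\le c\,|\Phi(\vt(s))|_1+\int_s^t\io\Phi'(\vt)F\dd x\dd\tau\,,\label{ch1}\\
\Phi(\vt(t))\le S(t-s)\Phi(\vt(s))+\frac1c\int_s^tS(t-\tau)\big(\Phi'(\vt)F\big)(\tau)\dd\tau\,.\label{ch2}
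\end{gather}
\end{lemma}

\begin{pf}{Proof}
Suppose first that $\vt(0)\in V$ and $F\in L^2(\Omega_T)$. Then $\vt$ is a variational solution with $\vt_t\in L^2(\Omega_T)$. Since $\hat\Phi(v)^2\le v\Phi'(v)$, we have $\fa(\vt,\Phi'(\vt))\ge\fa(\hat\Phi(\vt),\hat\Phi(\vt))$, and testing by $\Phi'(\vt)$ gives \eqref{ch1}.

Next, let $\varphi(\tau)=S(t-\tau)\varphi_0$ with $0\le\varphi_0\in V\cap L^\infty(\Omega)$. Since $v\Phi'(v)\ge\Phi(v)$, we have $\fa(\vt,\Phi'(\vt)\varphi)\ge\fa(\Phi(\vt),\varphi)$. Testing by $\Phi'(\vt)\varphi$ thus gives $c\frac{\dd}{\dd\tau}\io\Phi(\vt)\varphi\dd x\le\io\Phi'(\vt)F\varphi\dd x$, and \eqref{ch2} follows.

In general we approximate $\vt(0)$ and $F$ in $L^1$. The solutions converge in $C([0,T];L^1(\Omega))$, and we pass to the limit by dominated convergence and Fatou's lemma.
\end{pf}

\subsection{Proof of Theorem \ref{main}}\label{concl}

For $a>0$ and $v>-a$ put $j_a(v)=v-a\log(1+v/a)$, and let $j=j_{\tg}$.

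\medskip\noindent{\it Step 1: Local solutions.}
Given $\hat\vt$ in the closed unit ball of $L^1(0,T;L^2(\Omega))$, we apply Proposition~\ref{ode} with $\hat\theta=\tg+\hat\vt$ and define $\vt$ by \eqref{duh}. By \eqref{semi} with $p=1$ and $q=1,2$,
$$
\max_{[0,T]}|\vt|_1+T^{-1/4}\int_0^T|\vt|_2\dd t\le C\big(|\vt(0)|_1+\|F\|_{L^1(\Omega_T)}\big)\,,
$$
and the same holds for differences. Hence there is $T_R>0$ such that $\hat\vt\mapsto\vt$ is a contraction of the ball for $T\le T_R$, and the fixed point depends on $z^0$ as stated in (i).

At the fixed point we have $F=Q-\theta^+\eta_t$, so that $F\ge0$ where $\theta\le0$. We use \eqref{ch1} with a function $\Phi$ that vanishes exactly on $[-\tg,\infty)$. Then $\Phi'(\vt)F\le0$, hence $\theta\ge0$, and we have found a solution. Any other solution lies in the ball for small $T$. This proves local, and therefore global, uniqueness.

\medskip\noindent{\it Step 2: Global existence.}
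Where $\theta>0$, we have $j'(\vt)=\vt/\theta$, and by \eqref{F}
\begin{equation}\label{ent0}
j'(\vt)F+\vt\eta_t-Q=-\frac{\tg}{\theta}\,Q\,.
\end{equation}
Where $\vt<0$, we have $\vt\eta_t-Q\le M\tg^2$. Adding \eqref{psi} to \eqref{ch1} with $\Phi(v)=j(v^+)$, we thus obtain
\begin{equation}\label{lin}
c\,|j(\vt^+(t))|_1+\psi(t)\le C_R+Ct\,.
\end{equation}
As $j(v)\ge v/2-C$, this bounds $\|z(t)\|$ on bounded time intervals, and the solution is global.

\medskip\noindent{\it Step 3: Lower bound.}
Let $\eps\in(0,1)$. Let $\Phi=j_{\tg+\eps}$ on $[-\tg,0]$, extended by zero to the right and affinely to the left. Where $\theta\le\tg$, we have
$$
\Phi'(\vt)=\frac{\vt}{\theta+\eps}\,,\qquad \hat\Phi(\vt)=\sqrt{\tg+\eps}\,\log\frac{\theta+\eps}{\tg+\eps}\,.
$$
Hence $\Phi(\vt)\le C|\hat\Phi(\vt)|$. Moreover $\Phi'(\vt)F\le M\tg^2$, because $F\ge-M\theta^2$. By \eqref{ch1}, the continuous function $J=|\Phi(\vt)|_1$ satisfies $J(t)-J(s)\le\int_s^t(C-\delta J^2)\dd\tau$ for all $s<t$. Comparison with the Riccati equation gives $J(t)\le C(1+1/t)$, whatever the value of $J(0)$. Now \eqref{ch2} with $t-s=\min\{t/2,1\}$ and \eqref{semi} yield $\Phi(\vt(t))\le C(1+t^{-5/2})$. For $t\le 1$, we also obtain $\Phi(\vt(t))\le|\Phi(\vt(0))|_\infty+C$ from \eqref{ch2} with $s=0$. Letting $\eps\to0$ in these two inequalities proves (ii).

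\medskip\noindent{\it Step 4: Uniform bounds.}
For $t\ge1$, the temperature is bounded away from zero. We may therefore use \eqref{ch1} with a function $\Phi$ that equals $j$ on an interval containing $0$ and the range of $\vt$. By \eqref{psi} and \eqref{ent0}, the extended energy $\mathcal E=c\,|j(\vt)|_1+\psi$ satisfies
\begin{equation}\label{ent}
\mathcal E(t)+\int_s^t\Big(\delta\,|\log(\theta/\tg)|_6^2+\tg\io\frac Q\theta\dd x\Big)\dd\tau\le\mathcal E(s)\,,\qquad1\le s\le t\,.
\end{equation}
By \eqref{lin} and (ii), $\mathcal E(1)\le C_R$. Hence $\|z(t)\|\le C_R$ for all $t$, and the Lipschitz estimate on $[0,T]$ follows by repeating Step~1. From \eqref{rates} we now get
\begin{equation}\label{F1}
|F|_1\le C_R(1+|\vt|_2)\,.
\end{equation}
Consequently, for $s\ge0$ and $0<t-s\le1$,
\begin{equation}\label{volt}
|\vt(t)|_2\le|S(t-s)\vt(s)|_2+C_R\int_s^t(t-\tau)^{-3/4}(1+|\vt(\tau)|_2)\dd\tau\,.
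\end{equation}
The first term is at most $C_R(t-s)^{-3/4}$. By Gronwall's lemma for weakly singular kernels \cite[Lemma~7.1.1]{henry}, the integrable function $|\vt|_2$ obeys a bound of the same form. This completes the proof of (i).

\medskip\noindent{\it Step 5: Bounded data.}
Now the first term in \eqref{volt} is bounded for $s=0$, so that $\sup_t|\theta|_2\le C_N$. Suppose that $\sup_t|\theta|_p\le C_N$ for some $p\in[2,\infty]$. Since $P$ and $\chi$ are bounded, \eqref{s2} gives $|\nu U_t+\lambda U|_p\le C_N$. Hence $U,U_t,\chi_t$ are bounded in $L^p(\Omega)$ and $F$ is bounded in $L^{p/2}(\Omega)$, uniformly in time. By \eqref{semi}, we get $\sup_t|\theta|_q\le C_N$ whenever $2/p-1/q<2/3$. This leads from $p=2$ to $5/2$, to $4$, and to $\infty$.

Finally, $F^2\le C_NQ$ is integrable over $\Omega_\infty$ by \eqref{ent}. If $\theta^0\in W^{1,2}(\Omega)$, then $\vt(0)\in V$, and the rest of (iii) follows by testing the linear heat equation by $\vt$ and $\vt_t$. \hfill$\blacksquare$

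\section{Long time behavior}\label{long}

We first state the result for general data. Its part (i) with $0<X^*<1$ answers the question of \cite{krs}.

\begin{theorem}\label{conv}
Let $z^0\in\ZZ$, $\|z^0\|\le R$. Then $U_t,\chi_t\in L^1(0,\infty;L^2(\Omega))$, and $z(t)$ converges in $\ZZ$ to an equilibrium $z_\infty=(\tg,U_\infty,\chi_\infty)$.
\begin{itemize}
\item[{\rm (i)}] If $X^*\notin\{0,1\}$, then $\|z(t)-z_\infty\|\le C_R\,\expe^{-\mu t}$, with $\mu>0$ independent of $z^0$.
\item[{\rm (ii)}] If $X^*\in\{0,1\}$, then $\|z(t)-z_\infty\|\le C_R\,t^{-1/2}$, and
\begin{gather}
|\theta(t)-\tg|_1+|U(t)-U_\infty|_1+|\chi(t)-\chi_\infty|_1\le\frac{C_R}{t}\,,\label{l1rate}\\
\limsup_{t\to\infty}\ t\,|X(t)-X_\infty|\le\frac{\gamma+\alpha^2\nu}{\expe\,L\,d}\,.\label{sharp}
\end{gather}
Equality holds in \eqref{sharp} for all $z^0$ in a dense $G_\delta$ subset of $\ZZ$.
\end{itemize}
\end{theorem}

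Since the convergence is uniform on bounded subsets of $\ZZ$, the selected equilibrium depends continuously on $z^0$. For bounded data, and in particular for the solutions of \cite{krs}, more is true.

\begin{theorem}\label{unif}
For bounded data, $z(t)\to z_\infty$ in $L^\infty(\Omega)^3$, and
\begin{equation}\label{length}
\int_0^\infty\big(|\theta-\tg|_\infty+|U_t|_\infty+|\chi_t|_\infty\big)\dd t<\infty\,.
\end{equation}
\begin{itemize}
\item[{\rm (i)}] If $X^*\notin\{0,1\}$, then the convergence in $L^\infty(\Omega)^3$ is exponential. If $X^*\notin[0,1]$, then $\chi(t)=\chi_\infty$ after a finite time.
\item[{\rm (ii)}] If $X^*\in\{0,1\}$, then $|X-X_\infty|$ is integrable on $(0,\infty)$ and is $o(1/t)$. This is optimal: for every positive function $\omega$ with $\omega(t)\to0$ as $t\to\infty$, there are bounded data with $\theta^0=\tg$ such that $\limsup_{t\to\infty}t\,|X(t)-X_\infty|/\omega(t)=\infty$.
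\end{itemize}
\end{theorem}

The upper bounds are proved in Subsections \ref{loja}--\ref{bdd}, and the two optimality statements in Subsection~\ref{opti}. We put
$$
D(t)=|\vt(t)|_2^2+|U_t(t)|_2^2+|\chi_t(t)|_2^2\,.
$$

\subsection{Convergence to a single equilibrium}\label{loja}

The dissipation in \eqref{ent} degenerates where the temperature is large, and we have no upper bound for the temperature. The first lemma removes this difficulty. The splitting of the time integral in its proof is borrowed from the weak $L^3$ theory of the Navier--Stokes equations, cf.~\cite{yama}.

\begin{lemma}\label{lyap}
There is $b_R\in(0,1)$ such that $\LL=\psi+b_R\,c\,|j(\vt)|_1$ satisfies
\begin{equation}\label{L1}
\LL(t)+\delta_R\int_s^tD\dd\tau\le\LL(s)\le C_R\,,\qquad 1\le s\le t\,.
\end{equation}
\end{lemma}

\begin{pf}{Proof}
Let $t\ge1$ and $E=\{x:\theta(x,t)>2\tg\}$. By \eqref{F1} and Theorem~\ref{main}\,(i), $|F|_1\le C_R$ on $(1/2,\infty)$. We start Duhamel's formula at time $t-1/2$ and use \eqref{semi} with $p=1$ and $q=2$ or $q=\infty$. This gives
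$$
\|\vt(t)\|_{L^2(E)}\le C_R|E|^{1/2}+C_R\int_0^\infty\min\{\tau^{-3/4},|E|^{1/2}\tau^{-3/2}\}\dd\tau\le C_R|E|^{1/6}\,,
$$
where the integral is split at $\tau=|E|^{2/3}$. By Chebyshev's inequality, $|E|^{1/6}\le C|\log(\theta/\tg)|_6$. Outside $E$ we have $|\vt|\le2\tg|\log(\theta/\tg)|$. Hence $|\vt|_2\le C_R|\log(\theta/\tg)|_6$, and \eqref{ent} yields
$$
\mathcal E(t)+\delta_R\int_s^t|\vt|_2^2\dd\tau\le\mathcal E(s)\,.
$$
On the other hand, $\dot\psi+\frac12|Q|_1\le2M|\vt|_2^2$ by \eqref{F} and \eqref{psi}. As $\LL=b_R\mathcal E+(1-b_R)\psi$, it suffices to take $b_R$ close to $1$.
\end{pf}

The second lemma is our inequality of \L ojasiewicz type. It rests on the fact that the driving force for $\chi$ is constant in space, up to terms controlled by $D$. Let $A(t)$ be the set $\{x:\chi(x,t)<1\}$ if $X(t)\ge X^*$, and the set $\{x:\chi(x,t)>0\}$ otherwise.

\begin{lemma}\label{loj}
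For a.e.\ $t\ge1$ we have
\begin{equation}\label{L2}
\psi_0\le\LL\le\psi_0+CD\,,\qquad (X-X^*)^2\,|A(t)|\le CD\,.
\end{equation}
Moreover, $\LL\le CD$ if $X^*\notin\{0,1\}$, and $\LL^{3/2}\le C_RD$ if $X^*\in\{0,1\}$.
\end{lemma}

\begin{pf}{Proof}
We split \eqref{d2} into its mean value and the remainder. This gives $\Lambda(\bar w+\alpha q_0\xi)=\beta\bar\vt-\nu\bar U_t$ and $|w-\bar w|_2^2\le CD$. By Theorem~\ref{main}\,(ii), $j(\vt)\le C\vt^2$ for $t\ge1$. The first part of \eqref{L2} now follows from \eqref{square}. We also obtain, for a.e.\ $t>0$,
\begin{equation}\label{pi}
\alpha\pi=Ld\,\xi+\alpha q_0(\beta\bar\vt-\nu\bar U_t)\,.
\end{equation}
Eliminating $w$ from \eqref{d3} by \eqref{d2} and \eqref{pi}, we arrive, as in \cite[Section~5]{krs}, at
\begin{equation}\label{force}
\begin{gathered}
Ld(X-X^*)+H\in\partial I(\chi)\,,\\
H:=\ell\vt-\gamma\chi_t-\alpha(\beta\vt-\nu U_t)+\alpha q_0(\beta\bar\vt-\nu\bar U_t)\,.
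\end{gathered}
\end{equation}
The elements of $\partial I(\chi)$ are nonpositive if $\chi<1$ and nonnegative if $\chi>0$. Hence $|H|\ge Ld|X-X^*|$ on $A(t)$. Since $|H|_2^2\le CD$, the second part of \eqref{L2} follows.

In the mushy regime, $|A(t)|\ge|\Omega|\min\{X^*,1-X^*\}$, so that $\psi_0=C\xi^2\le CD$. In the other two regimes, $|A(t)|\ge|\Omega||\xi|$. In the pure regime, $|X-X^*|\ge|\sigma|/(Ld)>0$, so that $\psi_0\le C|\xi|\le CD$. In the critical regime, $\psi_0^{3/2}=C|\xi|^3\le CD$. This gives $\LL^{3/2}\le CD$ if $D\le1$, and for $D>1$ we use $\LL\le C_R$.
\end{pf}

\begin{pf}{Proof of Theorem \ref{conv}, up to and including \eqref{l1rate}}
By \eqref{L1}, $\LL$ is nonincreasing on $[1,\infty)$ and $\dot\LL\le-\delta_RD$ a.e. Lemma~\ref{loj} therefore gives, for $t\ge1$,
\begin{equation}\label{decay}
\LL(t)+\int_t^\infty D\dd\tau\le
\begin{cases}C_R\,\expe^{-\delta_Rt}&\mbox{if }X^*\notin\{0,1\}\,,\\ C_R\,t^{-2}&\mbox{if }X^*\in\{0,1\}\,.\end{cases}
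\end{equation}
We apply the Cauchy--Schwarz inequality on the intervals $(2^nt,2^{n+1}t)$ and sum over $n\ge0$. With new constants, we obtain
\begin{equation}\label{tail}
\int_t^\infty\sqrt D\dd\tau\le C_R\,\expe^{-\delta_Rt}\quad\mbox{and}\quad\int_t^\infty\sqrt D\dd\tau\le C_R\,t^{-1/2}\,,
\end{equation}
respectively. Thus $U$ and $\chi$ converge in $L^2(\Omega)$ at these rates. Since $j(\vt)\ge\vt^2/(2\theta+2\tg)$ and $|\theta|_1\le C_R$, we also have
\begin{equation}\label{coerc}
|\vt|_1^2+|w|_2^2+\xi^2+\pi^2\le C_R\LL\,.
\end{equation}
Hence $z(t)$ converges, and the limit is an equilibrium. In the critical regime, $|\chi-\chi_\infty|_1=|\Omega||\xi|$ and $U-U_\infty=w-\alpha(\chi-\chi_\infty)$, which proves \eqref{l1rate}. Finally, the set of equilibria is bounded, so that $\|z(t_R)\|\le C$ at a time $t_R$ that depends only on $R$. Restarting at $t_R$ makes the exponent in (i) independent of the data.
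\end{pf}

\subsection{The constant in the critical regime}\label{crit}

Whenever we deal with the critical regime, we assume that $X^*=0$. The case $X^*=1$ is obtained by replacing $\chi$ by $1-\chi$ and changing the signs of $U,w,\xi,\pi,\vt,F$. This preserves \eqref{d2}, \eqref{d3}, \eqref{duh}, and all the norm estimates used below. We put
$$
y=1-\chi\,,\qquad k=\frac{Ld}{\gamma+\alpha^2\nu}\,,\qquad \Theta(t)=\int_t^\infty\vt\dd\tau\,,
$$
so that $X=\xi=\bar y$. Inserting $U_t=w_t-\alpha\chi_t$ and $q_0\bar U_t=\dot\pi/\Lambda$ into \eqref{force}, we find
\begin{equation}\label{red}
\chi_t+\partial I(\chi)\ni kX+\rho_t\,,\qquad
\rho:=\frac{\alpha\nu(w-\pi/\Lambda)-(\ell-\alpha\beta)\Theta-\alpha\beta q_0\bar\Theta}{\gamma+\alpha^2\nu}\,.
\end{equation}
This explains the constant in \eqref{sharp}. If $\rho$ were zero and $y(0)$ were the characteristic function of a set of measure $m|\Omega|$, we would have $X=m\expe^{-kmt}$, and $\max_t tX(t)=1/(\expe k)$ for every $m$.

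To control $\rho$, let $\rho^*_T(x)=\sup_{t\ge T}|\rho(x,t)|$. For a.e.\ $x$ and $T\le s\le t$, \eqref{red} implies
\begin{align}
y(x,t)&\le y(x,s)-k\int_s^tX\dd\tau+2\rho^*_T(x)\quad\mbox{if }y(x,\cdot)>0\mbox{ on }(s,t)\,,\label{up}\\
y(x,t)&\ge y(x,s)-k\int_s^tX\dd\tau-2\rho^*_T(x)\,.\label{low}
\end{align}
For \eqref{low}, one integrates from the last time in $[s,t]$ at which $y=1$, or from $s$ if there is no such time.

\begin{lemma}\label{rho}
For $T\ge1$ we have $|\rho^*_T|_2\le C_RT^{-3/4}$.
\end{lemma}

\begin{pf}{Proof}
Write $F=(Q-\vt\eta_t)-\tg\eta_t$. By \eqref{decay} and \eqref{tail}, $F$ is integrable over $\Omega_\infty$. The integral of $\eta_t$ over $(t,\infty)$ is estimated by \eqref{l1rate}, so that $|\int_t^\infty F\dd\tau|_1\le C_R/t$ for $t\ge1$. Integrating Duhamel's formula gives
$$
\Theta(t)=\int_0^\infty S(s)\Big(\vt(t)+\frac1c\int_t^\infty F\dd\tau\Big)\dd s\,,
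$$
and $|\Theta(t)|_2\le C_R/t$ by \eqref{semi}. With \eqref{coerc} we get $|\rho(t)|_2\le C_R/t$. Since $|\rho_t|_2\le C\sqrt D$, we conclude from \eqref{tail} that
$|\rho_T^*|_2^2\le|\rho(T)|_2^2+2\int_T^\infty|\rho|_2|\rho_t|_2\dd t\le C_RT^{-3/2}$.
\end{pf}

\begin{pf}{Proof of inequality \eqref{sharp}}
Let $tX(t)\ge a>0$ along a sequence $t\to\infty$, and fix $\eps\in(0,1/4)$. By \eqref{decay}, there are times $t'\in((1-\eps)t,t)$ at which \eqref{L2} holds and $D(t')=O(t^{-3})$. We have $\psi_0(t)\le\LL(t)\le\LL(t')\le\psi_0(t')+CD(t')$, hence $X(t')\ge(a-o(1))/t$. By \eqref{L2}, the set $A(t')=\{y(t')>0\}$ has measure $O(1/t)$.

Put $T=\eps t$, $E=\{y(t')>2\rho_T^*\}$, and $m=|E|/|\Omega|$. By Lemma~\ref{rho}, the integral of $\rho_T^*$ over $A(t')$ is $O(t^{-5/4})$. Therefore
$$
b:=\frac1{|\Omega|}\int_E\big(y(t')-2\rho^*_T\big)\dd x\ \ge\ X(t')-O(t^{-5/4})\ \ge\ \frac{a-o(1)}t\,.
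$$
In particular, $m>0$ for large $t$. For $x\in E$, the function $y(x,\cdot)$ has no zero in $[T,t']$, since \eqref{up}, applied from the last zero, would give $y(x,t')\le2\rho_T^*(x)$. Hence \eqref{up} holds on $(s,t')$ for all $s\in[T,t']$. Integrating it over $E$ and using $0\le y\le1$, we obtain
$$
\min\{m,X(s)\}\ \ge\ G(s):=b+km\int_s^{t'}X\dd\tau\,.
$$
Thus $-\dot G\ge kmG$, and
$$
m\ge G(T)\ge b\,\expe^{km(t'-T)}\ge b\,\expe\,km(t'-T)\ge b\,\expe\,km(1-2\eps)t\,.
$$
We divide by $m$ and let first $t\to\infty$ and then $\eps\to0$. This gives $a\le1/(\expe k)$.
\end{pf}

\subsection{Uniform convergence for bounded data}\label{bdd}

Here we prove Theorem~\ref{unif}, except for its last sentence. For bounded data we have $D\le C_N$ and $|F|_2\le C_N\sqrt D$. By \eqref{semi},
\begin{equation}\label{tinf}
|\vt(t)|_\infty\le C_N\expe^{-\mu_0t}+C_N\int_0^t(t-s)^{-3/4}\expe^{-\mu_0(t-s)}\sqrt{D(s)}\dd s\,.
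\end{equation}
H\"older's inequality on $(t/2,t)$ with exponents $5/4$ and $5$ bounds the right hand side by $C_N\expe^{-\mu_0t/4}+C_N(\int_{t/2}^\infty D\dd s)^{1/5}$. By \eqref{decay} and \eqref{coerc}, $|\vt|_\infty+|\pi|$ thus tends to zero, uniformly with respect to the data for fixed $N$. The decay is exponential if $X^*\notin\{0,1\}$.

Put $u=\sigma-\alpha\lambda w$ and $g=(u+\ell\vt)/\gamma$. Then \eqref{d2}--\eqref{d3} read
\begin{equation}\label{ug}
\nu U_t=(u-\sigma)/\alpha+\beta\vt-\pi\,,\qquad\chi_t+\partial I(\chi)\ni g\,.
\end{equation}
Since $u_t=-\alpha\lambda(U_t+\alpha\chi_t)$ and $\chi_t\in\{0,g\}$ a.e., we get
\begin{equation}\label{u}
|u_t+\lambda_*u-\lambda_0(\sigma+\alpha\pi)|\le C|\vt|\quad\mbox{a.e.}\,,
\end{equation}
where $\lambda_*(x,t)$ takes the values $\lambda_0=\lambda/\nu$ and $\lambda_1=\lambda_0+\alpha^2\lambda/\gamma$. We solve \eqref{u} by variation of constants, with the kernel
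$$
K(x;s,t)=\exp\Big(-\int_s^t\lambda_*(x,\tau)\dd\tau\Big)\in\big[\expe^{-\lambda_1(t-s)},\expe^{-\lambda_0(t-s)}\big]\,.
$$

In the mushy regime, $|u|_\infty$ decays exponentially, and so do $|U_t|_\infty$ and $|\chi_t|_\infty$ by \eqref{ug}. In the pure regime with $\sigma>0$, we obtain $\liminf_{t\to\infty}\essinf_\Omega u\ge\lambda_0\sigma/\lambda_1$. Hence $g$ is eventually bounded below by a positive constant, and $\chi\equiv1$ after a finite time. From then on $w_t=U_t$, and $|w|_\infty$, $|U_t|_\infty$ decay exponentially by \eqref{d2}. The case $\sigma<0$ is symmetric. This proves the theorem for $X^*\notin\{0,1\}$.

Let now $X^*=0$. We denote by $r$ any nonnegative function of time alone such that
\begin{equation}\label{r}
\int_t^\infty r\dd\tau\le C_N(1+t)^{-1/2}\quad\forall t\ge0\,.
\end{equation}
By \eqref{tail}, $\sqrt D$ is such a function. The property is preserved under convolution with the kernels $t^{-3/4}\expe^{-\mu_0t}$ and $\expe^{-\lambda_0t}$. Thus \eqref{tinf} and \eqref{pi} give $|\vt|_\infty+|\alpha\pi-LdX|\le r$. Moreover, $|\dot X|\le C\sqrt D$, and so
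$$
\int_0^t\expe^{-\lambda_0(t-s)}|X(s)-X(t)|\dd s\le C\int_0^t\expe^{-\lambda_0(t-\tau)}\sqrt{D(\tau)}\dd\tau\le r(t)\,.
$$
Therefore \eqref{u} yields $|u-\lambda_0LdX(t)\int_0^tK\dd s|\le r(t)$. Note that $\lambda_0Ld/(\gamma\lambda_1)=k$. For one function $r$ satisfying \eqref{r}, which we now fix, we conclude that
\begin{equation}\label{g}
kX-r\le g\le CX+r\,,\qquad|\vt|_\infty+|\pi|+|u|_\infty\le CX+r\,.
\end{equation}
By \eqref{u}, also $|w(t)|_\infty\to0$, uniformly for fixed $N$. Since $|\Theta(t)|_\infty\le C_N(1+t)^{-1/2}$, we have
\begin{equation}\label{rhoinf}
|\rho^*_T|_\infty\to0\quad\mbox{as }T\to\infty\,,\ \mbox{uniformly for fixed }N\,.
\end{equation}

\begin{lemma}\label{sup}
For a set $B\subset\Omega$ of positive measure, let $Y_B(t)=\esssup_By(\cdot,t)$. Then, for all $T\ge0$,
$$
k\int_{\{t>T:\,Y_B(t)>0\}}X\dd t\le Y_B(T)+\int_T^\infty r\dd t\,.
$$
\end{lemma}

\begin{pf}{Proof}
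The function $Y_B$ is Lipschitz continuous, because $|y_t|\le C_N$. Let $Y_B(t)>0$, and let $\tau>0$ be small. Only the points with $y(x,t)>Y_B(t)/2$ contribute to $Y_B(t+\tau)$. At these points $y$ stays positive on $[t,t+\tau]$, so that $y_t\le-g\le r-kX$ there. Hence $\dot Y_B\le r-kX$ a.e.\ on $\{Y_B>0\}$. As $\dot Y_B=0$ a.e.\ on $\{Y_B=0\}$, the claim follows by integration.
\end{pf}

We take $B=\Omega$. Since $X=0$ where $Y_\Omega=0$, the function $X$ is integrable. Then \eqref{ug} and \eqref{g} give \eqref{length}, and hence the uniform convergence. By \eqref{L2}, the nonincreasing function $\sqrt\LL\le C(X+\sqrt D)$ is integrable on $(1,\infty)$. It is therefore $o(1/t)$, and so is $X$.

\subsection{Optimality of the critical rates}\label{opti}

Let again $X^*=0$. We perturb a given solution on a set of small measure, in such a way that the ice in this set outlasts all the other ice. It then melts very slowly.

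Fix a solution with bounded data $z^0$. Put $f=(\vt,\pi)$ and $[f]_T=\int_0^T(|\vt|_\infty+|\pi|)\dd t$, so that $[f]_\infty<\infty$ by \eqref{g}. We call {\em tracer\/} a solution $(\tilde w,\tilde y)$ of \eqref{d2}--\eqref{d3}, written in the variables $w$ and $y$, with this $f$ prescribed and with any bounded initial values $(\tilde w^0,\tilde y^0)$, $0\le\tilde y^0\le1$. This system is solved for each $x$ separately. Tracers satisfy \eqref{ug}--\eqref{u}. Hence $|\tilde u|_\infty$ is integrable, and $\tilde y(t)$ converges uniformly to a limit $\tilde y_\infty$.

For two tracers, possibly with different $f$, we multiply the differences of \eqref{d2} and \eqref{d3} by $\tilde U_d$ and $\tilde\chi_d$. We obtain
$\partial_t(\nu\tilde U_d^2+\gamma\tilde\chi_d^2)^{1/2}\le C(|\vt_d|+|\pi_d|)$, whence
\begin{equation}\label{lip}
|\tilde y_d(x,t)|\le C\big(|\tilde w_d^0(x)|+|\tilde y_d^0(x)|+[f_d]_t\big)\,,\qquad0\le t\le\infty\,.
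\end{equation}

\begin{lemma}\label{plant}
Let $0<\eps\le b\le1$, and let a tracer satisfy $|\tilde y_\infty-b|\le\eps$ on a set of positive measure. For small $m>0$, let $E_m$ be a subset of this set with $|E_m|=m|\Omega|$. Let $z_m^0$ be obtained from $z^0$ by replacing $(w^0,y^0)$ by $(\tilde w^0,\tilde y^0)$ on $E_m$. Then $z_m^0\to z^0$ in $\ZZ$ as $m\to0$, and there are times $t_m\to\infty$ such that the corresponding solutions satisfy, for small $m$,
\begin{equation}\label{pl}
k\,t_mX_m(t_m)\ge\frac b\expe-27\eps\,,\qquad[f_m-f]_\infty\le Cb\,.
\end{equation}
\end{lemma}

\begin{pf}{Proof}
The data $z^0$ and $z_m^0$ have a common bound $N$, hence $z_m^0\to z^0$. By \eqref{r} and \eqref{rhoinf}, we can fix $T\ge1$ such that $\int_T^\infty r\dd t\le\eps$ and $|\rho_T^*|_\infty\le\eps$ for all these solutions, and such that $|y(T)|_\infty\le\eps$ and $|\tilde y(T)-\tilde y_\infty|_\infty\le\eps$.

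By Theorem~\ref{main}\,(i), $\pi_m\to\pi$ uniformly on $[0,T]$ and $F_m\to F$ in $L^1(\Omega_T)$. The $F_m$ are uniformly bounded, so they converge in $L^2(\Omega_T)$. As the initial temperatures coincide, \eqref{semi} gives $[f_m-f]_T\to0$. By \eqref{lip}, we have for small $m$
$$
|y_m(T)-b|\le3\eps\ \mbox{ on }E_m\,,\qquad y_m(T)\le2\eps\ \mbox{ on }\Omega\setminus E_m\,.
$$
Lemma~\ref{sup} with $B=\Omega$ now yields $\int_T^\infty(X_m+X)\dd t\le Cb$, and the second inequality in \eqref{pl} follows from \eqref{g}.

Put $t_m=T+1/(km)$ and $\Sigma(t)=k\int_T^tX_m\dd\tau$. For the first inequality we may assume that $b/\expe>27\eps$. As long as $t\le t_m$ and $\Sigma(t)<b-5\eps$, \eqref{low} shows that $y_m>0$ on $E_m$. By \eqref{up}--\eqref{low}, we then have
\begin{equation}\label{onE}
|y_m(t)-(b-\Sigma(t))|\le5\eps\quad\mbox{on }E_m\,.
\end{equation}
By Lemma~\ref{sup} with $B=\Omega\setminus E_m$, the ice outside $E_m$ contributes at most $3\eps$ to $\Sigma$. Hence
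$$
\Big|\Sigma(t)-km\int_T^t(b-\Sigma)\dd\tau\Big|\le8\eps\,,
$$
and Gronwall's lemma gives $|\Sigma(t)-b(1-\expe^{-km(t-T)})|\le8\expe\,\eps\le22\eps$. Thus $\Sigma(t)\le b-b/\expe+22\eps<b-5\eps$, and by continuity these estimates persist up to $t_m$. From \eqref{onE} we get $X_m(t_m)\ge m(b/\expe-27\eps)$, and it remains to note that $km\,t_m\ge1$.
\end{pf}

\begin{pf}{Proof of generic equality in \eqref{sharp}}
Let $O_n$ be the set of all $z^0\in\ZZ$ such that $k\,tX(t)>1/\expe-1/n$ for some $t>n$. It is open by Theorem~\ref{main}\,(i). By Baire's theorem, it suffices to prove that $O_n$ is dense. Bounded data are dense in $\ZZ$, so let $z^0$ be bounded.

Consider the tracer with initial values $(w^0+a,y^0)$, where $a>0$. By \eqref{u},
$$
\tilde g(x,t)\le-\frac{\alpha\lambda a}{\gamma}\,\expe^{-\lambda_1t}+r_0(t)\,,
$$
with a bounded integrable function $r_0\ge0$ that does not depend on $a$. Given $\eps<1/(27n)$, choose $T_0\ge1$ with $\int_{T_0}^\infty r_0\dd t\le\eps$, and then $a$ so large that $\tilde g\le-1$ on $[0,T_0]$. Then $\tilde y(T_0)=1$, and $\tilde y_t\ge-r_0$ afterwards, so that $\tilde y_\infty\ge1-\eps$ a.e. Lemma~\ref{plant} with $b=1$ provides data in $O_n$ that converge to $z^0$.
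\end{pf}

\begin{pf}{End of the proof of Theorem \ref{unif}}
Consider data with $\theta^0=\tg$ and $w^0=0$. They form a closed subset of $\ZZ$ and are bounded. For such data and $s\in[0,1]$, let $\tilde y^s_\infty$ be the limit of the tracer with initial values $(0,s)$. Let $\mathcal G$ be the set of those data for which $b_0:=\essinf\tilde y^1_\infty>0$. It contains the equilibrium, for which $f=0$ and $b_0=1$.

Let $z^0\in\mathcal G$, $0<b<b_0$, and $\eps=b/100$. For a.e.\ $x$, the function $s\mapsto\tilde y^s_\infty(x)$ is continuous by \eqref{lip}, vanishes at $s=y^0(x)$, and exceeds $b$ at $s=1$. Hence there is a rational $s$ such that $|\tilde y^s_\infty-b|\le\eps$ on a set of positive measure. Lemma~\ref{plant} gives data $z_m^0\to z^0$ with $k\,t_mX_m(t_m)\ge b/11$. If $b/b_0$ is small enough, then \eqref{lip} and the second inequality in \eqref{pl} show that $z_m^0\in\mathcal G$ for small $m$.

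Since $\omega(t_m)\to0$, it follows that for each $n$ the relatively open set
$$
\{z^0\in\overline{\mathcal G}:\ tX(t)>n\,\omega(t)\mbox{ for some }t>n\}
$$
is dense in the closure $\overline{\mathcal G}$ of $\mathcal G$ in $\ZZ$. By Baire's theorem, these sets have a common element, and it has the required properties.
\end{pf}

\end{document}
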